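\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nc}{{\mathrm n}}
\def\af{\mathfrak{a}}
\def\ef{\mathfrak{e}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\lf{\mathfrak{l}}
\def\mf{\mathfrak{m}}
\def\nf{\mathfrak{n}}
\def\pf{\mathfrak{p}}
\def\qf{\mathfrak{q}}
\def\rf{\mathfrak{r}}
\def\uf{\mathfrak{u}}

\title[The real local structure theorem]{A short proof of the local
structure theorem for real spherical varieties}
\author{Claude}
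\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 14M17, 14M27, 22F30}
\keywords{spherical varieties, spherical subalgebras, real reductive groups}

\begin{document}

\begin{abstract}
Let $G$ be a real reductive group, acting on a space $Z$ in which a
minimal parabolic subgroup has an open orbit. We give a short proof of
the local structure theorem of Knop, Kr\"otz and Schlichtkrull for $Z$.
When $Z=G/H$ the proof takes place in the Lie algebra: the parabolic
subgroup is read off from leading terms of elements of $\hf$, and its
Levi subgroup from two traces. No algebraicity of $H$ is needed. For a
general real spherical variety we obtain the chart from a single
polynomial, without iteration.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z_\C$ be a spherical variety for a complex reductive group. The
local structure theorem of \cite{BLV}, \cite{Kn} describes suitable open
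subsets of $Z_\C$ as products of the unipotent radical of a parabolic
subgroup with an affine variety for a Levi subgroup.

Its counterpart for a real reductive group $G$ with minimal parabolic
subgroup $P$ is due to Knop, Kr\"otz and Schlichtkrull, and comes in two
forms. The homogeneous form \cite[Thm.~2.3]{KKS} concerns a subgroup $H$
for which $PH$ is open, and which is the stabilizer of a line in a finite
dimensional representation. It provides a parabolic subgroup
$Q=L\ltimes U$ above $P$ with
\[
L_\nc\subseteq Q\cap H\subseteq L,
\]
where $L_\nc$ is the product of the non-compact simple factors of $L$.
The general form \cite[Thm.~3.13]{KKS} provides a chart $Q\times_LS$
along any closed invariant subvariety $Y$ of a real spherical variety.
Both are proved there by constructing a semi-invariant function, passing
to a fiber of its moment map, and repeating this for smaller and smaller
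Levi subgroups. The proof in \cite{KK}, valid over any field of
characteristic zero, is also inductive, and it uses Kempf's instability
theorem. That one well chosen function suffices was observed in special
situations in \cite[Sect.~3]{KKSS} and \cite[Rem.~3.2]{KuS}, but in both
places the function is found with the help of the theorem itself.

In this paper we prove both forms directly. For the homogeneous form
(Theorem \ref{homog}) we use no functions on $G/H$, no projective
embedding and no iteration, and $H$ may be any closed subgroup with $PH$
open. The leading terms of the elements of $\hf$ determine $Q$. The trace
of $\qf$ on $\uf$ and the trace of $\hf$ on $\gf/\hf$ then fit together
to a linear form on $\gf$, whose stabilizer in $Q$ is $L$. Both objects
have a history. The leading terms span the horospherical degeneration of
$\hf$, which in \cite{Br1}, \cite{KKSS}, \cite{KuS} is computed from the
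local structure theorem; we argue in the opposite direction. The trace on
$\uf$ is the weight of Brion's anticanonical section \cite{Br2},
\cite{GH}, and the idea of obtaining $L$ as the stabilizer of a linear
form goes back to \cite{BLV}, \cite{Kn}.

For the general form (Theorem \ref{general}) we shorten the known method.
We keep the moment map of \cite{Kn}, the averaging of squares from
\cite{KKS}, and the multiplicity one argument of \cite{VK}. As is usual
over $\C$, we work with a semi-invariant whose stabilizer is as small as
possible. The gain comes from Lemma \ref{oneF}, which produces at the
outset one polynomial $F$ such that every semi-invariant on $Y$ divides a
power of $F$. This property replaces the iteration, and it also replaces
the separate proof, by Rosenlicht's theorem, that $Y$ is spherical. Only
textbook facts are quoted in either proof.

\section{Homogeneous spherical spaces}\label{S2}

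Lie algebras are denoted by the Gothic letters corresponding to their
groups. For a reductive Lie algebra $\lf$ we let $\lf_\nc$ be the sum of
its non-compact simple ideals, and $L_\nc\subseteq L$ the corresponding
connected normal subgroup. The Lie algebra $\lf/\lf_\nc$ is compact.

Let $G$ be a real reductive group with Cartan involution $\theta$ and
maximal compact subgroup $K$, and let $P=MAN$, with $M=Z_K(\af)$, be a
minimal parabolic subgroup. We fix an invariant symmetric form $\kappa$
on $\gf$ such that $-\kappa(\cdot,\theta\,\cdot)$ is positive definite,
and write $\langle\cdot,\cdot\rangle$ for the resulting inner product on
$\af^*$. The weight spaces of $\af$ in $\gf$ are denoted $\gf^\alpha$, so
that $\gf^0=\mf+\af$. The roots in $\nf$ are called positive, and $\Pi$
is the set of simple roots. We regard $\af^*$ as a subspace of $\gf^*$,
extending by zero on $\mf$ and on the root spaces.

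The following two facts are standard, see
\cite[Sects.~VI.5, VII.7]{Knapp}.
\begin{itemize}
\item[(A)] If $\alpha$ is a root and $0\ne W\in\gf^\alpha$, then $W$,
$\theta W$ and the coroot $\alpha^\vee\in\af$ span a copy of
$\mathfrak{sl}(2,\R)$.
\item[(B)] The subalgebras of $\gf$ containing $\pf$ are the
$\qf_I=\lf_I+\uf_I$ with $I\subseteq\Pi$. Here $\lf_I$ is the sum of the
$\gf^\alpha$ with $\alpha$ in the span of $I$, and $\uf_I$ is the sum of
the remaining positive root spaces.
\end{itemize}
The parabolic subgroup above $P$ attached to $I$ is
$Q_I=L_I\ltimes U_I$, where $U_I=\exp\uf_I$ and $L_I=MA\,L_{I,\nc}$.

\subsection{Levi subgroups as stabilizers}

We begin with a classical lemma, which is used for both forms of the
theorem.

\begin{lemma}\label{levi}
Let $\chi\in\af^*$ be dominant, let
$I=\{\alpha\in\Pi\mid\langle\chi,\alpha\rangle=0\}$, and put
\[
\Ac_\chi=\{\lambda\in\gf^*\mid\lambda=\chi\text{ on }\qf_I\}.
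\]
Then $L_I$ fixes $\chi$ in the coadjoint representation, and
$u\mapsto u\cdot\chi$ is a bijection $U_I\to\Ac_\chi$. In exponential
coordinates this map and its inverse are polynomial. In particular, the
stabilizer in $Q_I$ of any point of $\Ac_\chi$ is a Levi subgroup
$uL_Iu^{-1}$ with $u\in U_I$.
\end{lemma}

\begin{proof}
The form $\kappa$ identifies $\chi$ with an element $X\in\af$ and
$\Ac_\chi$ with $X+\uf_I$. Both $MA$ and $\lf_I$ centralize $X$, hence so
does $L_I$. The eigenvalues $c_1<\dots<c_k$ of $\ad X$ on $\uf_I$ are
positive. If $W=W_1+\dots+W_k$ is the corresponding decomposition of
$W\in\uf_I$, then the $j$-th component of $e^{\ad W}X-X\in\uf_I$ is
\[
-c_jW_j+(\text{a polynomial in }W_1,\dots,W_{j-1}).
\]
Such a triangular map has a polynomial inverse.
\end{proof}

\subsection{Leading terms and the local structure theorem}

\begin{theorem}[Local structure theorem, homogeneous case]\label{homog}
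Let $H\subseteq G$ be a closed subgroup for which $PH$ is open, and let
$z_0$ be the base point of $Z=G/H$. There exist a parabolic subgroup
$Q\supseteq P$ and a Levi decomposition $Q=LU$ with the following
properties.
\begin{enumerate}
\item The assignment $[q,l(L\cap H)]\mapsto ql\cdot z_0$ defines a
$Q$-equivariant diffeomorphism from $Q\times_L(L/L\cap H)$ onto the open
set $Q\cdot z_0$.
\item $Q\cap H\subseteq L$.
\item $L_\nc\subseteq H$.
\item $(L\cap P)(L\cap H)=L$.
\item $QH=PH$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis says that $\gf=\hf+\pf$.

\smallskip\noindent
\emph{The parabolic subgroup.} Order $\af^*$ lexicographically so that
the roots in $\nf$ are positive. Put
\[
\gf^{>\alpha}=\sum_{\beta>\alpha}\gf^\beta,\qquad
\ef^\alpha=\gf^\alpha\cap(\hf+\gf^{>\alpha}).
\]
Thus the non-zero elements of the spaces $\ef^\alpha$ are the leading
terms, that is, the lowest non-zero components, of elements of $\hf$.
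Since $\hf$ is a subalgebra,
$[\ef^\alpha,\ef^\beta]\subseteq\ef^{\alpha+\beta}$.

Let $\alpha$ be a positive root. Then $\ef^{-\alpha}=\gf^{-\alpha}$,
because $\pf\subseteq\gf^{>-\alpha}$. Suppose that $\ef^\alpha$ contains
some $W\neq0$. By (A), the map $(\ad W)^2$ is injective on the
$(-2)$-eigenspace of $\ad\alpha^\vee$. As
$\dim\gf^{-\alpha}=\dim\gf^\alpha$, we get
\[
\gf^\alpha=[W,[W,\gf^{-\alpha}]]\subseteq\ef^\alpha .
\]
So for every root $\alpha$ the space $\ef^\alpha$ is either $0$ or
$\gf^\alpha$. It follows that $\gf^0+\sum_\alpha\ef^\alpha$ is a
subalgebra, and it contains $\theta(\pf)$. By (B) it equals
$\theta(\qf_I)$ for some $I$. Put $Q=Q_I$ and $U=U_I$. For a positive
root $\alpha$ we then have $\ef^\alpha=0$ if $\gf^\alpha\subseteq\uf$,
and $\ef^\alpha=\gf^\alpha$ otherwise.

Consider the subalgebra $\rf=(\qf\cap\hf)+\uf$ of $\qf$. We claim that
\begin{equation}\label{key}
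\hf\cap\uf=0\qquad\text{and}\qquad\lf_{I,\nc}+\uf\subseteq\rf .
\end{equation}
A non-zero element of $\hf\cap\uf$ would have its leading term in a root
space $\gf^\alpha\subseteq\uf$, where $\ef^\alpha=0$. This gives the
first assertion. For the second, note that
$\gf^\alpha\subseteq\hf+\uf+\gf^{>\alpha}$ for all $\alpha>0$. Descending
from the largest root we find $\nf\subseteq\hf+\uf$, hence
$\nf\subseteq\rf$. Moreover $\qf=\rf+\pf$. By the
Poincar\'e--Birkhoff--Witt theorem, the ideal of $\qf$ generated by $\nf$
is therefore
\[
\Uc(\qf)\cdot\nf=\Uc(\rf)\,\Uc(\pf)\cdot\nf=\Uc(\rf)\cdot\nf\subseteq\rf,
\]
where the enveloping algebras act through $\ad$. This ideal contains
$\lf_{I,\nc}$, since every non-compact simple ideal of $\lf_I$ meets
$\nf$ non-trivially. Thus (\ref{key}) holds.

\smallskip\noindent
\emph{The Levi subgroup.} Since $\gf/\hf\cong\qf/(\qf\cap\hf)$ and
$\hf\cap\uf=0$, there is an exact sequence of $(\qf\cap\hf)$-modules
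\[
0\to\uf\to\gf/\hf\to\qf/\rf\to0 .
\]
By (\ref{key}) the last module is a quotient of
$\qf/(\lf_{I,\nc}+\uf)$. The latter is a compact Lie algebra, so elements
of $\qf$ act on it with purely imaginary eigenvalues. Hence $\qf\cap\hf$
acts on the real vector space $\qf/\rf$ with trace zero. Consequently the
two prescriptions
\begin{equation}\label{lambda}
\lambda(W)=
\begin{cases}
\tr_{\uf}(\ad W),&W\in\qf,\\
\tr_{\gf/\hf}(\ad W),&W\in\hf,
\end{cases}
\end{equation}
agree on $\qf\cap\hf$, and define a linear form $\lambda$ on
$\gf=\qf+\hf$. Let $L$ be its stabilizer in $Q$.

To see that $L$ is a Levi subgroup, let $\rho$ and $\rho_I$ be the half
sums, with multiplicities, of the positive roots of $\gf$ and $\lf_I$,
and put $\chi=2\rho-2\rho_I$. Then $\lambda=\chi$ on $\qf$, because the
trace on $\uf$ vanishes on $\mf$ and on the root spaces in $\qf$. For
$\alpha\in I$ we have $\alpha^\vee\in[\qf,\qf]$, and so
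$\langle\chi,\alpha\rangle=0$. For $\alpha\in\Pi\setminus I$ we have
$\langle\rho,\alpha\rangle>0\geq\langle\rho_I,\alpha\rangle$, and so
$\langle\chi,\alpha\rangle>0$. Lemma \ref{levi} now gives $L=uL_Iu^{-1}$
for some $u\in U$.

\smallskip\noindent
\emph{The five properties.} Traces are invariant under conjugation, so
$Q\cap H$ preserves both lines of (\ref{lambda}). This is (2). In
particular $\rf\cap\lf=\qf\cap\hf$. Since
$\lf_\nc\subseteq\lf_{I,\nc}+\uf\subseteq\rf$, we obtain
$\lf_\nc\subseteq\hf$, which is (3). From $L=(uMAu^{-1})L_\nc$ we now get
(4), and from $Q=UL$ we get (5). Finally, by (2),
\[
Q\times_L(L/L\cap H)=Q/(L\cap H)=Q/(Q\cap H),
\]
and the map in (1) becomes the orbit map. It is an injective immersion,
and it is a submersion because $\qf+\hf=\gf$.
\end{proof}

\section{Real spherical varieties}

From now until the end of this section $G$ is algebraic, that is, an open
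subgroup of the real points of a connected reductive group $G_\C$ defined
over $\R$. We take for $A$ the identity component of the real points of a
maximal split torus.

We use the setting of \cite[Sect.~3]{KKS}. Let $V$ be a finite
dimensional real algebraic $G$-module, and let
$Z_\C\subseteq\mathbb P(V_\C)$ be a locally closed $G_\C$-stable
subvariety, defined over $\R$, whose set $Z$ of real points is Zariski
dense. One calls $Z$ \emph{real spherical} if $Z_\C$ is irreducible and
$P$ has an open orbit in $Z$. Open orbits are understood to have full
dimension, so they are the Zariski dense ones. We do not assume that $Z$
is normal, or closed in $\mathbb P(V)$.

A $G$-variety is \emph{elementary} if the quotient of $G$ by the kernel
of the action is the product of a compact group and a group $(\R^+)^l$.
This holds as soon as $G_\nc$ acts trivially. Indeed $G=MAG_\nc$, and an
algebraic subgroup of $M\times A$ is the product of a subgroup of $M$ and
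a connected subgroup of $A$.

Let $Z$ be real spherical and let $Y\subseteq Z$ be a non-empty closed
$G$-stable subvariety, with Zariski closure $Y_\C\subseteq Z_\C$. The
irreducible components of $Y_\C$ are $G_\C$-stable and have dense sets of
real points. As we only look for a chart which meets $Y$, we may remove
all but one of them from $Z_\C$. Thus we assume that $Y_\C$ is
irreducible.

\subsection{Semi-invariant polynomials}

Let $R=\R[V]$, and let $R_Y$ be the graded integral domain obtained by
restricting $R$ to the cone over $Y$. Both are completely reducible
$G$-modules. A non-zero homogeneous element $f$ of $R$ or $R_Y$ will be
called \emph{primitive}, of weight $\chi_f\in\af^*$, if it is fixed by
$N$ and $\af$ acts on it by $\chi_f$. If it is also fixed by $M$, we call
it a \emph{semi-invariant}, of \emph{type} $(\deg f,\chi_f)$. We record
three simple facts.

\begin{itemize}
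\item[(i)] Every non-zero graded $AN$-stable subspace contains a
primitive element. Indeed, take a vector of maximal $\af$-weight in one
of its homogeneous components.
\item[(ii)] The weight of a primitive element $f$ is dominant, and if it
is orthogonal to $I\subseteq\Pi$, then $L_{I,\nc}$ fixes $f$. Indeed, for
$\alpha>0$ the element $f$ is a highest weight vector for each
$\mathfrak{sl}(2,\R)$ in (A). So $\chi_f(\alpha^\vee)\geq0$, and in case
of equality $\gf^{-\alpha}$ annihilates $f$. The root spaces in $\lf_I$
generate $\lf_{I,\nc}$.
\item[(iii)] If $f$ is primitive, then
$f^\sharp=\int_M(m\cdot f)^2\,dm$ is a semi-invariant of weight
$2\chi_f$. It is positive at each real point where $f\neq0$, and it lies
in every $M$-stable ideal which contains $f$.
\end{itemize}

\begin{lemma}\label{oneF}
There is a semi-invariant $F\in R$ of positive degree which vanishes on
$\partial Z_\C=\overline{Z_\C}\setminus Z_\C$, is non-zero in $R_Y$, and
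has the following property. For every semi-invariant $f\in R_Y$ there are
a semi-invariant $f'\in R_Y$ and an integer $n\geq1$ such that
\begin{equation}\label{divides}
ff'=F^n\quad\text{in }R_Y .
\end{equation}
\end{lemma}

\begin{proof}
The map $R\to R_Y$ has a graded $G$-equivariant linear section, so every
semi-invariant in $R_Y$ lifts to a semi-invariant in $R$ of the same
type. It follows that two semi-invariants in $R_Y$ of the same type are
proportional. In fact, some non-trivial linear combination of their lifts
vanishes at a point of a dense $P$-orbit in $Z$. Since $P$ acts on this
combination by scalars, it vanishes on that orbit, hence on $Z$, and
hence on $Y$.

The set $\partial Z_\C$ is closed, $G$-stable, defined over $\R$ and
disjoint from $Y$. So there is an irreducible $G$-module of real forms of
some positive degree which vanishes on $\partial Z_\C$ but not on $Y$,
and which therefore injects into $R_Y$. Applying (i) and (iii) to it, we
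obtain a semi-invariant $F_0\in R$ of positive degree which vanishes on
$\partial Z_\C$ and is non-zero in $R_Y$.

The types of the semi-invariants in $R_Y$ lie in a lattice. Hence the
group they generate is already generated by the types of finitely many of
them, which we lift to semi-invariants $F_1,\dots,F_k\in R$. Put
$F=F_0F_1\cdots F_k$. Given $f$, write its type as
$\sum_{i=1}^kn_i\operatorname{type}(F_i)$ with $n_i\in\Z$, and take
$n\geq\max(1,n_1,\dots,n_k)$. With $f'=F_0^n\prod_{i=1}^kF_i^{n-n_i}$,
the semi-invariants $ff'$ and $F^n$ of $R_Y$ have the same type. After
rescaling $f'$ they are equal.
\end{proof}

\subsection{The local structure theorem}

Fix $F$ as in Lemma \ref{oneF}. Let $\chi=\chi_F$, let $I$ be the set of
simple roots orthogonal to $\chi$, and put $Q=Q_I$, $L=L_I$, $U=U_I$. By
(ii), $F$ is an eigenvector for $Q=MAL_\nc U$, and $W\cdot F=\chi(W)F$
for all $W\in\qf$. Since $F$ vanishes on $\partial Z_\C$, the affine
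variety
\[
Z_{0,\C}=\{[v]\in\overline{Z_\C}\mid F(v)\neq0\}
\]
is an open subset of $Z_\C$. Its set of real points $Z_0$ is $Q$-stable,
and $Y_0=Z_0\cap Y$ is not empty.

\smallskip\noindent
\emph{The slice.} As in \cite{Kn}, define
\[
\mu:Z_0\to\gf^*,\qquad\mu([v])(W)=\frac{(W\cdot F)(v)}{F(v)} .
\]
This map takes values in $\Ac_\chi$. It is $Q$-equivariant, because
$q\cdot(W\cdot F)=(\Ad(q)W)\cdot(q\cdot F)$ and $q\cdot F$ is a multiple
of $F$. Hence $S=\mu^{-1}(\chi)$ is a closed $L$-stable subvariety of
$Z_0$. By Lemma \ref{levi} there is a unique map $u:Z_0\to U$ with
$\mu(z)=u(z)\cdot\chi$, and it is a morphism. Put
$r(z)=u(z)^{-1}\cdot z\in S$. Then $z\mapsto(u(z),r(z))$ is inverse to
the action map
\begin{equation}\label{chart}
Q\times_LS=U\times S\to Z_0 .
\end{equation}
The same formulas apply to complex points, so (\ref{chart}) is an
isomorphism of varieties over $\R$. It maps $U\times(S\cap Y)$ onto
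$Y_0$. Thus $S$ and $S\cap Y$ are real varieties with irreducible
complexifications, and the projection $r$ is $U$-invariant and
$L$-equivariant.

\smallskip\noindent
\emph{Open orbits.} Let $y\in Y_0$. If $P\cdot y$ were not Zariski dense
in $Y$, its homogeneous ideal in $R_Y$ would be non-zero and $P$-stable.
By (i) and (iii) it would contain a semi-invariant, and (\ref{divides})
would force $F$ to vanish at $y$. Hence every $P$-orbit in $Y_0$ is dense
in $Y$. Also, a dense $P$-orbit of $Z$ lies in $Z_0$. Since
$P=U(L\cap P)$, the projection $r$ maps these orbits onto dense orbits of
the minimal parabolic subgroup $L\cap P$ of $L$, in $S\cap Y$ and in $S$
respectively. So both $L$-varieties are real spherical.

\smallskip\noindent
\emph{The action of $L_\nc$.} Let $f\in R_Y$ be primitive. Applying
(\ref{divides}) to $f^\sharp$ gives $2\chi_f+\chi_{f'}=n\chi$. Both
summands are dominant, so $\chi_f$ is orthogonal to $I$, and $L_\nc$
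fixes $f$ by (ii). Now let $E=(R_Y)^U$. Since $\lf_\nc$ is semisimple,
\[
E=E^{L_\nc}\oplus\lf_\nc\cdot E .
\]
The second summand is graded and $Q$-stable, and it contains no primitive
element. By (i) it is zero, so $L_\nc$ acts trivially on $E$.

If $\varphi$ lies in the real coordinate ring of $Y_0$, then
$\varphi\circ r$ is $U$-invariant. Hence it has the form $f/F^n$ with
$f\in E$, and it is fixed by $L_\nc$. It agrees with $\varphi$ on the
$L$-stable set $S\cap Y$. As the functions $\varphi$ separate points,
$L_\nc$ acts trivially on $S\cap Y$.

\smallskip
This completes the proof of the following theorem.

\begin{theorem}[Local structure theorem, general case]\label{general}
Let $Y$ be a non-empty closed $G$-stable subvariety of a real spherical
variety $Z$. There exist a parabolic subgroup $Q\supseteq P$, a Levi
decomposition $Q=LU$, a $Q$-stable affine open subset $Z_0\subseteq Z$
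which meets $Y$, and a closed $L$-stable subvariety $S\subseteq Z_0$,
real spherical for $L$, such that:
\begin{enumerate}
\item The action induces a $Q$-equivariant isomorphism
$Q\times_LS\to Z_0$.
\item The $L$-variety $S\cap Y$ is real spherical and elementary.
\end{enumerate}
\end{theorem}

\section{The normalizer of a spherical subalgebra}

We return to the setting of Theorem \ref{homog}. The linear form
(\ref{lambda}) depends on $H$ only through $\hf$. As a by-product we
recover \cite[Lemma~4.1]{KKS}, together with the compactness statement in
its proof, without assuming that $G$ or $H$ is algebraic.

\begin{prop}
Let $Q=LU$ be as constructed in the proof of Theorem \ref{homog}, and let
$\tilde H=N_G(\hf)$. Then $L_\nc\subseteq Q\cap\tilde H\subseteq L$, and
the Lie algebra $\tilde\hf/\hf$ is compact.
\end{prop}

\begin{proof}
We have $L_\nc\subseteq H\subseteq\tilde H$. The group $Q\cap\tilde H$
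preserves both lines of (\ref{lambda}), so it lies in $L$. From
$\gf=\hf+\qf$ we then get $\tilde\hf=\hf+(\tilde\hf\cap\lf)$. Hence
$\tilde\hf/\hf\cong(\tilde\hf\cap\lf)/(\hf\cap\lf)$ is a subquotient of
the compact Lie algebra $\lf/\lf_\nc$.
\end{proof}

\end{document}
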